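# Sets of finite measure are not determined by their triple correlation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaming and Kolountzakis asked whether a subset of $\mathbb R$ of finite measure is determined, up to translation, by its 3-deck. We show that it is not. There are continuum many sets, no two of them translates, with the same 3-deck, and such families exist arbitrarily close to any set of finite measure. They can have any monotone rate of decay that the Jaming–Kolountzakis uniqueness theorem does not exclude, so that theorem is sharp even for sets.

## 1. Introduction

The *3-deck*, or triple correlation, of a set $E\subset\mathbb R$ of finite measure is
$$N_E(s,t)=|E\cap(E-s)\cap(E-t)|.$$
The $k$-deck, and the decks of functions, are defined similarly. Call $E$ *determined* if every set with the same 3-deck is a translate of $E$ up to a null set.

**Previous results.** Jaming and Kolountzakis [JK, Theorems 2.2 and 2.9] proved that $E$ is determined in each of the following cases:

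- $E$ is bounded (proved independently by Rautenbach and Triesch [RT]);
- $E$ is open and the lengths of its gaps are bounded below;
- $\int_0^\infty -\log|E\cap[R,\infty)|\,(1+R^2)^{-1}\,dR=\infty$.

They also constructed nonnegative *functions* that are not determined by their $k$-deck. They asked whether this can happen for sets [JK, Problem 2(b)], and Keleti and Kolountzakis [KK] restated the 3-deck question as open.

The companion problem for cyclic groups was settled in [KK], and for odd order also in [P]. Recent work [CO, AB] concerns finite abelian groups. Nazarov and Olevskii [NO] constructed sets of finite measure with many spectral gaps, but gaps alone do not produce a second set with the same 3-deck. To my knowledge the question on $\mathbb R$ has remained open.

**New results.** Write $\mathbb T=\mathbb R/\mathbb Z$.

**Theorem 1.** *Let $\beta:[0,\infty)\to[0,\infty)$ be nondecreasing with $\int_1^\infty\beta(R)R^{-2}\,dR<\infty$. Let $E\subset\mathbb R$ be bounded and measurable, and let $\eta>0$. There are sets $E_\theta\subset\mathbb R$, $\theta\in\mathbb T$, of finite positive measure such that*

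1. *all the $E_\theta$ have the same 3-deck;*
2. *no two of them are translates, even up to null sets;*
3. *$|E_\theta\triangle E|<\eta$;*
4. *$|E_\theta\setminus[-R,R]|\le e^{-\beta(R)}$ for all large $R$.*

Thus the undetermined sets are dense among the sets of finite measure. Products with a cube give counterexamples in every $\mathbb R^d$. Combining Theorem 1 with the third case above gives the exact decay threshold.

**Corollary 2.** *Let $\beta\ge0$ be nondecreasing. Every set $E$ with $|E\setminus[-R,R]|\le e^{-\beta(R)}$ for all large $R$ is determined if and only if $\int_1^\infty\beta(R)R^{-2}\,dR=\infty$.*

The corresponding question for $k$-decks with $k\ge4$ is not settled here.

**Conventions.** "Compact group" means compact metrizable abelian group with Haar probability measure, and $\mathbb E$ denotes an average. Null sets are ignored. Put $e(t)=e^{2\pi it}$.

For a prime $p$ let $P=\mathbb Z/p\mathbb Z$, $e_p(x)=e(x/p)$ and $\cos_p x=\cos(2\pi x/p)$. A function on $P$ has *degree at most $d$* if it is a linear combination of the $e_p(jx)$ with $|j|\le d$. The constants $C$, $c$, $c_0$ and those implicit in $O(1)$ are positive and absolute. In particular they do not depend on $p$.

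The main step is the following result.

**Theorem 3.** *For every prime $p\ge11$ there are a compact group $\Omega$ and a measurable $F:P\times\Omega\to\{\pm1\}$ such that*

- *the $\Omega$-average of any product of at most three translates of $F$ has degree at most $9$;*
- *$|\mathbb E\,F(x,\omega)e_p(-x)|\ge c_0$.*

**Plan.** Sections 2–4 prove Theorem 3. We first construct a $[-1,1]$-valued function $f$ with these two properties, for which $1-f^2$ is a positive combination of cosets on which $f$ is odd. Its existence comes from a duality argument. We then round $f$ to $\pm1$ with odd noise, which has no triple correlation. Sections 5 and 6 use Theorem 3 to transfer an easy example from $\mathbb R\times\mathbb T^{\mathbb N}$ to $\mathbb R$.

Apart from textbook results, Theorem 1 uses only **Whitney's theorem** [W]: a bounded function $\chi$ on a compact interval, not necessarily measurable, differs from a polynomial of degree at most 3 by at most $C\sup|\Delta_d^4\chi(b)|$. Here
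$$\Delta^4_d\chi(b)=\chi(b+2d)-4\chi(b+d)+6\chi(b)-4\chi(b-d)+\chi(b-2d),$$
and the supremum is over five-term progressions in the interval.

The idea of reaching an indicator function through a bounded martingale comes from [NO]. The commutator argument in Lemma 4 is that of Maurer and Rhodes [MR], familiar from Barrington's theorem.

## 2. Addresses

We use a simple tiling fact.

**(T)** Finitely many open subsets of $\mathbb R^n$ of equal finite volume can be tiled by sequences of $b$-adic cubes so that, for each $m$, their $m$-th cubes are congruent.

Indeed, remove from each set the same number of small congruent cubes, covering half the volume, and repeat.

Let $H$ be a finite product of groups of prime order, and let $A$ be a compact group. A *sheet* in $H\times A$ is a set
$$\{(h,u+t(h)):h\in H,\ u\in U\},$$
where $t:H\to A$ is a homomorphism and $U\subset A$ is measurable. A set is *ruled* if it is a countable disjoint union of sheets. The fibre product over $H$ of two ruled sets is ruled.

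Functions $V_1,\dots,V_n:H\times A\to[0,1)$ form a *flexible sequence* if

- for each $h$, the $V_i(h,\cdot)$ are independent and uniformly distributed;
- the set $\{(h,a):V_i(h,a)\in I_{i,h}\text{ for all }i\}$ is ruled whenever the $I_{i,h}$ are intervals whose lengths do not depend on $h$.

An *address for $H$* is a function $\kappa:A\to[0,1)$ such that $V(h,a)=\kappa(a)$ is flexible. A finite union of boxes is called *elementary*. We record four properties.

**(F1)** If $(V_i)$ is flexible and the $E_h\subset[0,1)^n$ are elementary sets of equal volume, then $\{(V_1,\dots,V_n)\in E_h\}$ is ruled. This follows from (T).

**(F2)** Flexible sequences on $A$ and $A'$ concatenate to a flexible sequence on $A\times A'$.

**(F3)** Let $(V_i)$ be flexible on $A$ (possibly empty), let $\kappa_j$ be addresses on groups $A_j$, and let $j:H\times A\to\mathbb N$ be measurable. Appending $\kappa_{j(h,a)}(a_{j(h,a)})$ gives a flexible sequence on $A\times\prod A_j$.

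To see this, subdivide each sheet of the set defined by the old conditions so that $j_h=j(h,u+t(h))$ does not depend on $u$. The new condition $\kappa_{j_h}(a_{j_h})\in I_h$ defines a ruled set by (F1) and (F2).

**(F4)** An address for $H$ is an address for each direct factor of $H$. Extend the intervals constantly along the other factor, and restrict the sheets.

**Lemma 4.** *Every such $H$ has an address.*

*Proof.* Let $\Gamma$ be a finite group, possibly nonabelian. Say that $\kappa:A\to\Gamma$ *realizes* $\pi:H\to\Gamma$ if $\{(h,a):\kappa(a)=\pi(h)\gamma\}$ is ruled for every $\gamma\in\Gamma$. Every map realizes the constants.

If $\kappa$ realizes $\pi$ and $\kappa'$ realizes all conjugates of $\pi'$, then $\kappa(a)\kappa'(a')$ realizes $\pi\pi'$. Indeed, where $\kappa=\pi\gamma'$, the equation $\kappa\kappa'=\pi\pi'\gamma$ reads $\kappa'=(\gamma'^{-1}\pi'\gamma')\gamma'^{-1}\gamma$.

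It suffices to find, for some nontrivial $\Gamma$, an equidistributed map realizing every $\pi$. Independent copies of it, used as digits in base $|\Gamma|$, then give an address by (T).

First let $H=\Gamma=\mathbb F_q$ with $q$ prime. Let $A$ consist of the elements $v\in\mathbb F_q[s]/(s^q)$ with constant term 1. Identify $A$ with the additive group $\mathbb F_q^{q-1}$ through the other coefficients. Multiplication by $1-hs$ permutes $A$, so the graphs of the affine maps $h\mapsto(1-hs)v$ partition $H\times A$.

For $1\le j<q$ let $\ell_j(v)$ be the coefficient of $s^j$ in $sv'/v$. Then
$$\ell_j((1-hs)v)=\ell_j(v)-h^j.$$
So $b\ell_j$ realizes $-bh^j$ for each $b\in\mathbb F_q$. Add independent copies of all the $b\ell_j$ and one independent uniform variable. The sum is equidistributed and realizes every polynomial, hence every function.

For general $H$, let $\Gamma$ be the alternating group on five letters. Cutting the range of an address for the $i$-th prime factor of $H$ into 60 equal intervals gives an equidistributed $\Gamma$-valued map that realizes every function of the $i$-th coordinate.

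Every function $H\to\Gamma$ is a product of functions of single coordinates. To see this, let $a_S$ equal $a$ on $S\subset H$ and 1 elsewhere. Then $[a_S,b_{S'}]=[a,b]_{S\cap S'}$, and $\Gamma$ is generated by commutators. So we obtain every $a_S$ with $S$ a single point.

There are finitely many functions $H\to\Gamma$. Hence a long enough product of independent copies of our maps, cycling through the coordinates, realizes them all. ∎

## 3. Gadgets

Fix a prime $p\ge11$. Put $\mathbb I=[-\frac34,\frac34]$ and $\lambda=\frac7{16}$, so that $1-v^2\ge\lambda$ on $\mathbb I$. From now on $K$ denotes a group $\mathbb F_2^n$ with $n\ge0$, and $H=P\times K$ has elements $h=(x,k)$.

A *pattern* is a function $g:P\times K\to\mathbb I$ such that $\mathbb E_kg(x,k)$ has degree at most 3. Let $\mathcal P$ be the set of patterns for all $K$, and put $g_a(x,k)=g(x+a,k)$.

Let $Y$ be a compact group and $f$ a function on $P\times Y$. A *direction* is an injective homomorphism $\iota:H\to P\times Y$ of the form $\iota(x,k)=(x,t(x,k))$. It is *admissible* for $f$ if
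$$x\mapsto\mathbb E_kf(z+\iota(x,k))$$
has degree at most 3 for all $z\in P\times Y$.

A *bundle* with direction $\iota$ and measurable base $U\subset\{0\}\times Y$ is a set $B=\iota(H)+U$ whose points have unique representations $\iota(h)+u$. We say that $f$ *has pattern $g$* on $B$ if $f(\iota(h)+u)=g(h)$ for all $u\in U$. An *$f$-bundle* is a bundle with admissible direction on which $f$ has a pattern. This pattern is denoted $g_B$.

A *gadget* is a measurable $f:P\times Y\to[-1,1]$ satisfying (G1), together with a decomposition as in (G2).

- **(G1)** For $n\le3$, the $Y$-average of any product of $n$ translates of $f$ has degree at most $3n$.
- **(G2)** $1-f^2=\sum_{l=1}^Lw_l1_{D_l}$ with $L$ finite and $w_l>0$. Each *layer* $D_l$ is partitioned into countably many $f$-bundles, and only finitely many groups $K$ occur.

A gadget takes values in $\mathbb I\cup\{\pm1\}$. Its *pattern measure* $m\in\ell^1(\mathcal P)$ and its *signal* $\sigma$ are
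$$m(g)=\sum_l\sum_{B\subset D_l,\ g_B=g}w_l|B|,\qquad \sigma=\mathbb E\,f\,e_p(-x),$$
where $B$ runs over the chosen partition of $D_l$. Both have norm at most 1.

Negating a gadget replaces each $g$ by $-g$ and $\sigma$ by $-\sigma$. Replacing $f$ by $f(x+a,y)$ replaces $g$ by $g_a$ and $\sigma$ by $e_p(a)\sigma$.

**Proposition 5.** *There are countably many gadgets $f_j$ and weights $v_j>0$ with sum 1 such that $m=\sum v_jm_j$ satisfies $m(g)=m(-g)$ for all $g$, and $|\sum v_j\sigma_j|\ge c_0$.*

We prove the dual estimate first. Call $\Phi:\mathcal P\to\mathbb C$ *equivariant* if it is bounded, $\Phi(-g)=-\Phi(g)$, and $\Phi(g_a)=e_p(a)\Phi(g)$.

**Lemma 6.** *Let $\Phi$ be equivariant and $\Lambda\in\mathbb C$. If $|\langle m,\Phi\rangle+\Lambda\sigma|\le1$ for every gadget, then $\|\Phi\|_\infty+|\Lambda|\le C$.*

*Proof.* Put $M=\|\Phi\|_\infty$. Note that $\Phi$ vanishes on constant patterns.

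**Step 1: comparing two partitions.** Let $Z:P\times Y\to\mathbb I$ take finitely many values. Suppose $P\times Y$ has two countable partitions $\mathcal B_\pm$ into $Z$-bundles, involving finitely many $K$. Put $S_\pm=\sum_{B\in\mathcal B_\pm}|B|\Phi(g_B)$. We claim that
$$S_+=S_-+O(1).\tag{1}$$

Take $f(x,\theta,y)=Z(\theta,y)$ on $P\times(P\times Y)$. It satisfies (G1) and has signal zero. For $B\in\mathcal B_\pm$ with direction $\iota$, and for $a\in P$, consider
$$\{(x,\theta,y):\theta-x=a,\ (\theta,y)\in B\}.$$
This is an $f$-bundle with direction $h\mapsto(x,\iota(h))$, pattern $(g_B)_a$ and measure $|B|/p$.

For each $a$ and each sign, these bundles partition the layer $\{\theta-x=a\}$. Give that layer weight $\lambda(1\pm\cos_pa)/2$. These weights add up to $\lambda$ everywhere. The remainder $1-\lambda-Z^2\ge0$ is decomposed along the direction $x\mapsto(x,0,0)$, with constant patterns. The resulting gadget has $\langle m,\Phi\rangle=\lambda(S_+-S_-)/4$, which proves (1).

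**Step 2: juxtaposition and rearrangement.** Let $g^{k'}$, $k'\in K'$, be patterns on $P\times K$. Their *juxtaposition* is $g(x,k,k')=g^{k'}(x,k)$. Take $Z=g$, and compare the single bundle $P\times K\times K'$ with the cosets of $P\times K$. By (1),
$$\Phi(g)=\mathbb E_{k'}\Phi(g^{k'})+O(1).\tag{2}$$
In particular, adding dummy variables to a pattern changes $\Phi$ by $O(1)$.

A *rearrangement* of $g$ is a pattern $g(x,\rho_x(k))$, where each $\rho_x$ permutes $K$. We claim that
$$\Phi(g')=\Phi(g)+O(1)\quad\text{for every rearrangement }g'\text{ of }g.\tag{3}$$

Obtain $\kappa':A\to K$ by cutting the range of an address for $P$ into $|K|$ equal intervals. Index all families $\rho=(\rho_\theta)_{\theta\in P}$ by a finite cyclic group $D$. On $P\times K\times K\times A\times D$ put
$$Z(\theta,y_0,y_1,a,\rho)=g\bigl(\theta,\ y_0+\kappa'(a)+\rho_\theta(y_1)\bigr).$$

For fixed $y_1$, $\rho$ and $b\in K$, the set $\{(\theta,a):\kappa'(a)+\rho_\theta(y_1)=b\}$ is ruled. Each of its sheets, with $k$ acting on $y_0$ and the base placed at $y_0=b$, gives a bundle with pattern $g$. These bundles form a partition with $S_+=\Phi(g)$.

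For the second partition, let $x$ act on $\theta$ only and $k$ on $y_1$ only. Then $S_-$ is the average of $\Phi$ over all rearrangements of $g$.

All these directions are admissible, since averaging $Z$ over either $y_0$ or $y_1$ gives $\mathbb E_kg(\theta,k)$. The value of $S_-$ is the same for $g$ and $g'$, so (3) follows from (1).

**Step 3: nearly symmetric patterns.** Define
$$\nu_x(g)=\tfrac12\mathbb E_k\bigl(\delta_{g(x,k)}-\delta_{-g(x,k)}\bigr)\in\ell^1(\mathbb I),\qquad\|\nu(g)\|=\max_x\|\nu_x(g)\|_1.$$
We claim that
$$|\Phi(g)|\le C+3M\|\nu(g)\|.\tag{4}$$
If $\nu(g)=0$, then $-g$ is a rearrangement of $g$, and (3) applies.

Otherwise put $\epsilon=\|\nu(g)\|\le1$. Let $N\ge2$ be the largest power of 2 with $(N-1)\epsilon\le1$. Maximality gives $1/(N-1)\le3\epsilon$.

For each $x$, delete zeros and opposite pairs from the list of values of $g(x,\cdot)$. At most $\epsilon|K|$ entries remain. Let $r(x,\cdot)$ list the negative of each remaining entry $N-1$ times, padded with zeros to length $|K|$. Then $\mathbb E_kr=-(N-1)\mathbb E_kg$, so $r$ is a pattern.

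The juxtaposition of $r$ and $N-1$ copies of $g$ has $\nu=0$. By (2), $|(N-1)\Phi(g)+\Phi(r)|\le CN$. This gives (4).

**Step 4: reduction to a function of one real variable.** For finitely supported real coefficients $b_g$,
$$\Bigl|\sum b_g\Phi(g)\Bigr|\le C\sum|b_g|+3M\Bigl\|\sum b_g\nu(g)\Bigr\|.$$
Indeed, by oddness, homogeneity and continuity we may assume that the $b_g$ are nonnegative dyadic rationals with sum 1. Add dummy variables to obtain a common $K$, juxtapose, and apply (2) and (4).

Apply the Hahn–Banach theorem to the real and imaginary parts of this functional, on the space of pairs $(b,\sum b_g\nu(g))$. We obtain bounded odd functions $\varphi_x:\mathbb I\to\mathbb C$ with
$$\Phi(g)=\mathbb E_{x,k}\varphi_x(g(x,k))+O(1)\quad\text{for all }g.$$
Since $\Phi(g)=\mathbb E_ae_p(-a)\Phi(g_a)$, the function $\varphi=\mathbb E_xe_p(x)\varphi_x$ satisfies
$$\Phi(g)=\mathbb E_{x,k}\,e_p(-x)\varphi(g(x,k))+O(1).\tag{5}$$

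Define $\chi(v)=(1-v^2)\varphi(v)+\Lambda v$ on $\mathbb I$, and $\chi(\pm1)=\pm\Lambda$. This function is odd and bounded, although we have no absolute bound for it yet. By (5), (G2) and the hypothesis,
$$\mathbb E\,e_p(-x)\chi(f)=O(1)\quad\text{for every gadget }f.\tag{6}$$

**Step 5: fourth differences.** Let $d>0$. Assume either that $|b|+2d\le\frac34$, or that $(b,d)=(\frac12,\frac14)$.

Let $Q=\{0,\dots,(p-1)/2\}\subset P$. Let $\tau(a)=\operatorname{sgn}(\kappa(a)-\frac12)$, where $\kappa$ is an address for $P$ on a group $A$. Take $Y=P\times\{\pm1\}^2\times A$, with coordinates $(\theta,s_1,s_2,a)$, and put
$$f=b+d(u+v),\qquad u=s_11_Q(\theta),\qquad v=s_2\tau(a)1_Q(\theta-x).$$

Expand a product of at most three translates of $f$, and average over $s_1,s_2$. Only constants and terms of the forms $uu$ and $vv$ survive. Their $Y$-averages do not depend on $x$, so (G1) holds.

With $q(u)=d^2(1-u^2)+2d(|b|-bu)\ge0$, we have
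$$1-f^2=\bigl[1-(|b|+2d)^2+q(u)\bigr]+q(v)+2d^2(1-uv).$$
We decompose the three nonnegative terms separately.

- The first is invariant under the direction that moves $x$ alone and lets $k\in\mathbb F_2$ reverse $s_2$. On every coset, $\mathbb E_kf=b+du$ is constant.
- The second is invariant under the direction that moves $x$ and $\theta$ together and lets $k$ reverse $s_1$. On every coset, $\mathbb E_kf=b+dv$ is constant.
- For the third, put $\zeta=2\cdot1_Q(\theta)1_Q(\theta-x)-1$. Then $1-uv$ is the sum of the indicators of $\{\tau(a)=-s_1s_2\}$ and $\{\tau(a)=-s_1s_2\zeta\}$. For fixed $\theta$ and $s_1s_2$, both sets are ruled in $P\times A$. Use their sheets, with $k$ reversing both signs. On every coset, $\mathbb E_kf=b$.

So all these directions are admissible. Splitting the bases according to the finitely many possible restrictions of $f$ gives (G2). In the case $(b,d)=(\frac12,\frac14)$, the only value of $f$ outside $\mathbb I$ is 1, and it occurs in no layer of positive weight.

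Conditionally on $(x,\theta)$, the mean of $\chi(f)$ is a multilinear polynomial in $1_Q(\theta)$ and $1_Q(\theta-x)$. The coefficient of their product is $\frac14\Delta_d^4\chi(b)$, and only this term contributes to (6). Hence
$$\tfrac14\,|\mathbb E\,1_Qe_p|^2\,\Delta_d^4\chi(b)=O(1).$$
Since $|\mathbb E\,1_Qe_p|\ge\frac14$, we get $\Delta^4_d\chi(b)=O(1)$. By Whitney's theorem and oddness, there are $\alpha_1,\alpha_3\in\mathbb C$ with
$$\chi(v)=\alpha_1v+\alpha_3v^3+O(1)\qquad(v\in\mathbb I).$$

**Step 6: bounding the cubic.** For $\delta\in\{\frac14,\frac18\}$ put
$$f(x,\theta)=\delta\bigl(\cos_px+\cos_p\theta-\tfrac12\cos_p(\theta+2x)\bigr)$$
on $P\times P$. Then $|f|\le\frac58$, and (G1) is clear.

The coefficient of $\cos_p2x$ in $f^2$ cancels. Therefore $f^2=\sum b_j\cos_p\bigl(n_j(\theta-t_jx)\bigr)$, where $n_j\in\{0,1,2\}$, the $t_j$ are integers in $[-3,1]$, and $\sum|b_j|\le(5\delta/2)^2<1$. So $1-f^2$ is a sum of nonnegative functions of the variables $\theta-tx$ with $-3\le t\le1$. On each line $\theta-tx=\text{const}$, the function $f$ has degree at most 3. This gives (G2), with $K$ trivial.

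We have $\mathbb E_\theta f=\delta\cos_px$ and
$$\mathbb E_\theta f^3=\delta^3\Bigl(\cos_p^3x+3\cos_px\,\bigl(\tfrac58-\tfrac12\cos_p2x\bigr)\Bigr).$$
Thus (6) gives $\frac12\alpha_1\delta+\frac{15}{16}\alpha_3\delta^3=O(1)$. Using both values of $\delta$, we get $\alpha_1,\alpha_3=O(1)$. So $\chi=O(1)$ on $\mathbb I$.

Finally, $\Delta^4_{1/4}\chi(\frac12)=O(1)$ gives $\Lambda=\chi(1)=O(1)$. Hence $\varphi=O(1)$, and $\Phi=O(1)$ by (5). ∎

*Proof of Proposition 5.* Let $\mathcal X$ be the quotient of $\ell^1(\mathcal P;\mathbb C)$ by the closed span of all $\delta_g+\delta_{-g}$ and $\delta_{g_a}-e_p(a)\delta_g$. Its dual is the space of equivariant functions.

Let $\mathcal G$ contain one gadget for each pair $(m,\sigma)$ that occurs. Consider the operator $\ell^1(\mathcal G;\mathbb C)\to\mathcal X\oplus\mathbb C$ sending $\delta_f$ to $(m_f,\sigma_f)$. By Lemma 6 its adjoint is bounded below by an absolute constant. So $(0,1)$ has a preimage $(z_f)$ of norm at most $C$. That is,
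$$\sum z_f\sigma_f=1,\qquad\sum z_f\langle m_f,\Phi\rangle=0\ \text{ for every equivariant }\Phi.$$

Give the translate $f(x+a,y)$ the real coefficient $p^{-1}\operatorname{Re}(z_fe_p(-a))$. The total signal is then $\frac12$.

The total pattern measure annihilates every bounded real odd function $\Theta$ on $\mathcal P$. Indeed, the pairing equals $\operatorname{Re}\sum z_f\langle m_f,\Phi\rangle$, where $\Phi(g)=\mathbb E_ae_p(-a)\Theta(g_a)$ is equivariant.

Changing the sign of a coefficient and negating its gadget preserves both facts. So we may make all nonzero coefficients positive, and then divide by their sum, which is at most $C$. ∎

## 4. Proof of Theorem 3

### Rounding an odd pattern

**Lemma 7.** *Let $g:H\to\mathbb I$ and $H^*=H\times\mathbb F_2$. Let $V$ be flexible on $H^*\times A$, and let $J_{h,\varepsilon}\subset[0,1)$ be intervals of length $w/(1-g(h)^2)$. There are compact groups $A'$ and $\Omega_m$, and countably many functions $W_m$ on $H^*\times A\times A'\times\prod\Omega_m$, with the following properties.*

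- **(a)** *The $W_m$ have disjoint supports inside $\{V\in J_{h,\varepsilon}\}$. On that set, $(-1)^\varepsilon g(h)+\sum W_m=\pm1$.*
- **(b)** *$W_m$ has mean zero over $\Omega_m$ and does not depend on any other $\Omega_{m'}$.*
- **(c)** *$W_m$ changes sign under some translation whose $H^*$-component is $(0,1)$.*
- **(d)** *$W_m$ is an $L^2$-convergent sum of bounded terms. A product of translates of two distinct terms has mean zero over $\Omega_m$. For each term there is a homomorphism $t$ on $H^*$ such that translation by $(h,\varepsilon,t(h,\varepsilon))$ multiplies that term by $(-1)^\varepsilon$.*

*Proof.* Let $\kappa$ be an address for $H^*$ on a group $A_0$. Put $\vartheta_h=\lambda/(1-g(h)^2)\le1$.

*A standard cell.* We first round $g$ on $\mathcal M=\{(h,a)\in H\times A_0:\kappa(a)<\vartheta_h\}$. Start with $U_0=\kappa(a)$ and $X_0=g(h)$.

Suppose that $U_0,\dots,U_n$ is flexible for $H$, and that for each $h$ the function $X_n\in[-1,1]$ is a step function of these variables. Suppose also that the mean $\rho_n$ of $1_{\mathcal M}(1-X_n^2)$ is the same for all $h$. This holds initially, with $\rho_0=\lambda$.

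For each $h$ we can choose an elementary set $E_h$ of volume $\rho_n/2$ on which $1_{\mathcal M}(1-X_n^2)\ge\rho_n/2$. There $1-|X_n|\ge\rho_n/4$. By (F1), the set $\{(U_0,\dots,U_n)\in E_h\}$ is a disjoint union of sheets $\Sigma_{n,j}$. Introduce a new coordinate $a_{n,j}\in A_0$ for each sheet, and put
$$X_{n+1}=X_n+\sum_j\frac{\rho_n}4\,1_{\Sigma_{n,j}}\operatorname{sgn}\bigl(\kappa(a_{n,j})-\tfrac12\bigr).\tag{7}$$
Let $U_{n+1}=\kappa(a_{n,j})$ on $\Sigma_{n,j}$, and use one more new coordinate off the sheets. By (F3) the induction continues, with $\rho_{n+1}=\rho_n-\rho_n^3/32$.

Thus $\rho_n\to0$, and the bounded martingale $X_n$ converges to $\pm1$ on $\mathcal M$. Write its limit as $g(h)+W(h,a,\omega)$, where $\omega$ comprises all the new coordinates.

Of any two distinct summands in (7), from the same stage or different stages, one has a sign coordinate on which the other does not depend. Each summand is invariant along the direction of its sheet, with its own sign coordinate held fixed.

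*Cutting into standard cells.* Take $A'=A_0^{\mathbb N}$, $V_0=V$, and $V_n=\kappa(a_n)$ for $n\ge1$. Put $C^0_{h,\varepsilon}=J_{h,\varepsilon}$.

Suppose $C^n_{h,\varepsilon}\subset[0,1)^{n+1}$ is elementary, of volume $(1-\lambda)^nw/(1-g(h)^2)$. Choose an elementary subset $E^n_{h,\varepsilon}$ of volume $(1-\lambda)^nw$, and put
$$C^{n+1}_{h,\varepsilon}=\bigl(C^n_{h,\varepsilon}\times[0,1)\bigr)\setminus\bigl(E^n_{h,\varepsilon}\times[0,\vartheta_h)\bigr).$$
This set has the required volume, and these volumes tend to zero.

Applying (F1) to the sets $E^n_{h,\varepsilon}$, we find that $\{V\in J_{h,\varepsilon}\}$ is a countable disjoint union of sets
$$\Sigma_m\cap\{\kappa(a_{n_m})<\vartheta_h\}.$$
Here $\Sigma_m$ is a sheet over $H^*$ involving only the coordinates before $a_{n_m}$. With an independent copy $\omega_m\in\Omega_m$ of $\omega$ for each $m$, define
$$W_m=(-1)^\varepsilon\,1_{\Sigma_m}\,W(h,a_{n_m},\omega_m).$$
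Properties (a) and (b) are immediate. For (c), translate along $\Sigma_m$ by $(0,1)\in H^*$. For (d), use the summands in (7), combining their directions with that of $\Sigma_m$. ∎

### Mixing the gadgets

List each gadget of Proposition 5 twice, as a *left* and a *right* copy, each with half the weight. From now on $j$ indexes these copies.

Let $Y=\prod Y_j$ and $\mathcal R=\mathcal R_0\times\mathcal R_1$, where $\mathcal R_0=\mathcal R_1=\mathbb F_2^{\mathbb N}$. Identify $\mathcal R_0$ with $[0,1)$ as a measure space, and partition it into intervals $I_j$ whose lengths are the weights. Choose a measure-preserving map $\tau=(\tau_j):\mathcal R_1\to Y$. On $P\times\mathcal R\times Y$ define
$$f(x,r,y)=f_j\bigl(x,\,y_j+\tau_j(r_1)\bigr)\qquad(r_0\in I_j).$$
By (G1) and the independence of the $Y_j$, products of at most three translates of $f$ have averages of degree at most 9. Also $|\mathbb Efe_p(-x)|\ge c_0$.

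### Pairing opposite patterns

To a bundle $B$ in layer $l$ of gadget $j$, associate a rectangle of width $|I_j||B|$ and height $w_l$. Its horizontal side is a rescaled copy of $I_j$.

For each $g$, the left rectangles with pattern $g$ and the right rectangles with pattern $-g$ have equal total area. By (T), tile them by pairs of congruent squares. A pair of squares specifies:

- a weight $w$, the side length of the squares;
- intervals $I\subset I_j$ and $I'\subset I_{j'}$, with $j\ne j'$;
- two bundles, with patterns $g$ and $-g$, directions $(x,t(h))$ and $(x,t'(h))$, and bases $U\subset Y_j$ and $U'\subset Y_{j'}$.

These satisfy $|I||U|=|I'||U'|$. Put
$$S=\{(r,y):r_0\in I,\ y_j+\tau_j(r_1)\in U\},$$
and define $S'$ similarly. For every $y$, the sections of $S$ and $S'$ in $\mathcal R$ have equal measure.

Enumerate the finitely supported elements $s\in\mathcal R$. At step $s$, let $S_s$ consist of the unmatched $z\in S$ for which $z+s$ is an unmatched point of $S'$, and match these points. The sections left at the end have equal measure, and no translate of one by any $s$ meets the other. The elements $s$ are dense, so these sections are null. Hence
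$$S=\bigsqcup_s S_s,\qquad S'=\bigsqcup_s(S_s+s).$$

Each nonempty $S_s$ is the base of a bundle $B^*$ over $H^*=H\times\mathbb F_2$, with direction
$$\iota(h,\varepsilon)=(x,\ \varepsilon s,\ t(h),\ t'(h))\in P\times\mathcal R\times Y_j\times Y_{j'}.$$
On $B^*$ the pattern of $f$ is $(-1)^\varepsilon g(h)$. The base is invariant under $N=\prod_{i\ne j,j'}Y_i$. Moreover, for every $z$,
$$x\mapsto\mathbb E_{k,\varepsilon}\,\mathbb E_{n\in N}\,f\bigl(z+n+\iota(x,k,\varepsilon)\bigr)\quad\text{has degree at most }3.\tag{8}$$
Indeed, for fixed $\varepsilon$ the $\mathcal R$-coordinate selects a single gadget. If it is $j$ or $j'$, use admissibility. Otherwise use (G1).

### Separating the bundles

At a point $z$ with $|f(z)|<1$, stack in order the intervals $[0,w_l)$ of the layers containing $z$, and rescale the stack to $[0,1)$. The vertical sides of our squares then partition $[0,1)$ into intervals $J_{B^*}(z)$, one for each $B^*$ containing $z$. Their lengths are $w/(1-f(z)^2)$.

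A gadget has finitely many layers, so $J_{B^*}$ takes finitely many values on $B^*$. It is also $N$-invariant. After subdividing the base, we may assume that $J_{B^*}(\iota(h,\varepsilon)+u)$ does not depend on $u$.

For each $j$, choose an address $\kappa_j$ on a new group $A_j$ that works for all the groups $P\times K\times\mathbb F_2$ arising from gadget $j$. This is possible by Lemma 4 and (F4). Put $A=\prod A_j$, and let $V(z,a)=\kappa_j(a_j)$ when $r_0\in I_j$. The sets
$$\{(z,a):z\in B^*,\ V(z,a)\in J_{B^*}(z)\}$$
partition $\{|f|<1\}\times A$. On a given $B^*$, the function $V$ depends only on $(h,\varepsilon,a)$, and it is flexible by (F3).

Apply Lemma 7 to every $B^*$, with new groups $A'$ and $\Omega_m$ each time. Regard the resulting functions as independent of the base point $u$, and as zero off $B^*$. List all of them as $W_m$, and put
$$F=f+\sum_mW_m.$$
This is a $\pm1$-valued function on $P\times\Omega$, where $\Omega$ is the product of all the other coordinate groups. By (b), it has the same signal as $f$.

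### Checking the correlations

Expand a product of at most three translates of $F$, and average over $\Omega$. The expansion is justified because $\sum|W_m|\le2$.

Terms containing only $f$ have degree at most 9. Terms in which some index $m$ occurs exactly once vanish by (b). Terms containing three translates of one $W_m$ vanish by (c), since the translation in (c) fixes $x$.

The remaining terms consist of two translates of one $W_m$ and a factor $\tilde f$, which is either 1 or a translate of $f$. By (d), such a term is a convergent sum of expressions $\mathbb E_\omega(Q\tilde f)(x,\omega)$. Here $Q$ is invariant under $N$ and under a lift $\tilde\iota$ of $\iota$ to $P\times\Omega$. Therefore
$$\mathbb E_\omega(Q\tilde f)(x,\omega)=\mathbb E_\omega\Bigl[Q(0,\omega)\,\mathbb E_{k,\varepsilon,n}\,\tilde f\bigl((0,\omega)+n+\tilde\iota(x,k,\varepsilon)\bigr)\Bigr].$$
This has degree at most 3 by (8). Theorem 3 is proved. ∎

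## 5. Dithers

Let $G$ be a locally compact abelian group. A *$G$-dither* is a measurable map $\psi$ from a compact group $\Omega$ to $G$. We say that it has *spectrum in* $S\subset\widehat G$ if
$$\mathbb E_\omega\prod_{i=1}^3\chi_i\bigl(\psi(\omega+t_i)\bigr)=0$$
for all $t_i\in\Omega$ and all characters $\chi_i$ with $\chi_1\chi_2\chi_3\notin S$. Adding an independent dither preserves this property. Write $\|\cdot\|$ for the distance to 0 in $\mathbb T$.

**Lemma 8.** *For each integer $M\ge1$ there is a $\mathbb T$-dither with spectrum in $[-9M,9M]$ such that $\mathbb P(\|\psi\|>\delta)\le Ce^{-c\delta^2M}$ for all $\delta>0$.*

*Proof.* Take $F$ from Theorem 3, and let $\sigma=\mathbb EFe_p(-x)$. On $P\times(P\times\Omega)^M$, with coordinates $y$ and $(a_m,\omega_m)$, put
$$\xi_m=\sigma^{-1}F(y+a_m,\omega_m)\,e_p(-a_m).$$
Given $y$, these variables are independent, are bounded by $1/c_0$, and have mean $e_p(y)$. Let $2\pi\hat y$ be the argument of $\sum\xi_m$, with $\hat y=0$ if the sum vanishes. By Hoeffding's inequality, $\hat y-y/p\in\mathbb T$ satisfies the stated tail bound.

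Fix three translations and fix the $a_m$. Any function of the three translates of $\hat y$ is a multilinear polynomial in the $3M$ signs involved. Its average over the $\omega_m$ therefore has degree at most $9M$ in $y$. So $\hat y-y/p$ has spectrum in $[-9M,9M]+p\mathbb Z$.

Now take independent dithers $\psi_j$ of this kind, for $j\ge0$, with parameters $M_j=8^jM$ and primes $p_j>18M_{j+1}$. We have
$$\mathbb P(\|\psi_j\|>2^{-j-1}\delta)\le C\exp(-c\,2^j\delta^2M).$$
So $\sum\psi_j$ converges almost surely and satisfies the tail bound, with new constants. The summand $\psi_j$ excludes all frequencies $n$ with $9M_j<|n|\le9M_{j+1}$. ∎

**Lemma 9.** *For $\beta$ as in Theorem 1, there is an $\mathbb R$-dither with bounded spectrum such that $\mathbb P(|\psi|>R)\le2R^{-2}e^{-\beta(R)}$ for $R\ge1$.*

*Proof.* Take independent dithers $\psi_j$, $j\ge0$, from Lemma 8, with $M_j=\lceil C(\beta(10^j)+j+1)\rceil$. For $C$ large,
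$$\mathbb P\bigl(\|\psi_j\|>\tfrac1{100}\bigr)\le100^{-j}e^{-\beta(10^j)}.$$
The hypothesis on $\beta$ gives $L=9\sum M_j10^{-j}<\infty$.

Let $y=(y_j)$ be an independent uniform element of the solenoid $\varprojlim\mathbb R/10^j\mathbb Z$. This group contains $\mathbb R$, and its dual is $\mathbb Z[1/10]$. Put $z_j=y_j+10^j\psi_j\in\mathbb R/10^j\mathbb Z$. Define $\hat y_0=z_0$, and let $\hat y_{j+1}$ be a lift of $\hat y_j$ nearest to $z_{j+1}$, breaking ties measurably.

Suppose that $\|\psi_i\|\le\frac1{100}$ for all $i>j$. Then $\hat y_{j+1}-y_{j+1}$ has a real representative $d$ with $|d|\le0.6\cdot10^j$. For $i>j$ we have $|d|+10^i/10<10^i/2$, so the same $d$ represents all the later differences. Hence $\psi=\hat y-y$ lies in $\mathbb R$ almost surely. Summing the error probabilities over those $i$ with $10^i>R$ gives the tail bound.

Let $\xi_1,\xi_2,\xi_3\in\mathbb Z[1/10]$ have sum $\xi$ with $|\xi|>L$. Use superscripts $(i)$ for three fixed translations. The product $\prod_ie(\xi_i\psi^{(i)})$ is $e(-\xi y)$ times a bounded Borel function of the variables $z_j^{(i)}$. By uniqueness of Fourier coefficients of measures, it suffices to show that
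$$\mathbb E\Bigl[e(-\xi y)\prod_{i,j}e\bigl(n_{ij}z_j^{(i)}/10^j\bigr)\Bigr]=0$$
for every finitely supported integer array $(n_{ij})$.

Put $n_j=\sum_in_{ij}$. This expectation vanishes unless $\xi=\sum n_j10^{-j}$ and $|n_j|\le9M_j$ for all $j$. These conditions contradict $|\xi|>L$. By continuity in the $\xi_i$, the spectrum of $\psi$ lies in $[-L,L]$. ∎

Every dither may be taken to have domain $\mathbb T^{\mathbb N}$. Embed $\Omega$ as a closed subgroup of $\mathbb T^{\mathbb N}$. A Borel section of the quotient map gives a map $q:\mathbb T^{\mathbb N}\to\Omega$ with $q(z+\omega)=q(z)+\omega$ for $\omega\in\Omega$. Averaging over cosets of $\Omega$ shows that $\psi\circ q$ has the same distribution and spectral bound as $\psi$.

## 6. Proof of Theorem 1

Let $G=\mathbb R\times\mathbb T^{\mathbb N}$. Form a $G$-dither $\psi$, with domain $\mathbb T^{\mathbb N}$, from independent components:

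- in $\mathbb R$, the dither of Lemma 9 multiplied by a number $\delta>0$;
- in the first $d$ circles, dithers from Lemma 8;
- in the remaining circles, the identity map, whose spectrum is trivial.

For some integer $L\ge1$, its spectrum lies in $[-L,L]\times[-L,L]^d\times\{0\}$. Taking $\delta$ small and $d,M$ large makes $\psi$ as close to 0 in probability as we wish.

Put $\alpha_i=(3L)^i$ for $i\ge1$. Then $|n\cdot\alpha|>L$ for every nonzero integer vector $n\in[-L,L]^d$. Define
$$\gamma(x)=(x,\alpha x)\in G,\qquad\Psi(x,\omega)=\gamma(x)+\psi(\omega).$$

**Lemma 10.** *The map $\Psi:G\to G$ preserves Haar measure. For sets $A_i\subset G$ of finite measure and points $z_i=(s_i,t_i)\in G$,*
$$\Bigl|\bigcap_{i=1}^3(\Psi^{-1}A_i-z_i)\Bigr|=\mathbb E_\omega\Bigl|\bigcap_{i=1}^3\bigl(A_i-\gamma(s_i)-\psi(\omega+t_i)\bigr)\Bigr|.\tag{9}$$

*Proof.* Take $u_i(x,y)=a_i(x)e(n_i\cdot y)$ with $a_i\in C_c^\infty(\mathbb R)$, and put
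$$Q(z)=\mathbb E_\omega\prod_iu_i\bigl(z+\gamma(s_i)+\psi(\omega+t_i)\bigr).$$
Then $Q(x,y)=q(x)e(n\cdot y)$, where $n=\sum n_i$ and $q\in L^1(\mathbb R)$. Fourier inversion for the $a_i$ shows that $\hat q(\xi)=0$ when $(\xi,n)$ lies outside the spectral bound for $\psi$.

Now $\int_{\mathbb R}Q(\gamma(x))\,dx=\hat q(-n\cdot\alpha)$. This vanishes if $n\ne0$, and equals $\int q$ if $n=0$. In both cases it equals $\int_GQ$. This is the analogue of (9) for the functions $u_i$.

The same calculation with one factor gives $\int u\circ\Psi=\int u$ for all such test functions, so $\Psi$ preserves measure. Their span is dense in $L^3(G)$, and Hölder's inequality gives (9). ∎

Let $\Pi$ denote averaging over $\mathbb T^{\mathbb N}$. Given a compact family in $L^1(G)$ and $\epsilon>0$, we can choose $\Psi$ so that every $u$ in the family satisfies
$$\|u\circ\Psi-\Pi(u\circ\Psi)\|_1\le\epsilon,\qquad\|(\Pi u)\circ\Psi-\Pi u\|_1\le\epsilon.\tag{10}$$
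Indeed, composition with $\Psi$ is an isometry, so it suffices to treat finitely many $u\in C_c(G)$. For these, the $L^1$ distance between $u\circ\Psi$ and $u(\gamma(x))$ tends to zero as $\psi\to0$ in probability, uniformly in $\alpha$. The function $u(\gamma(x))$ depends on $x$ alone, and $(\Pi u)(\gamma(x))=\Pi u$. This gives both estimates.

**An example in $G$.** Call the first four circle coordinates $y_0,y_1,y_2,y_3$, and let $i(y_0)\in\{1,2,3,4\}$ index the quarter of $\mathbb T$ containing $y_0$. For $\theta\in\mathbb T$ set $\zeta_i=y_i$ for $i=1,2,3$, and $\zeta_4=\theta+y_1+y_2+y_3$. Put
$$C_\theta=\{y\in\mathbb T^{\mathbb N}:\zeta_{i(y_0)}\in[0,\tfrac12)\}.$$
Choose an interval $I$ disjoint from $E$ with $0<|I|<\eta/3$, and let
$$A_\theta=(E\times\mathbb T^{\mathbb N})\cup(I\times C_\theta).$$

For fixed $(x,y_0)$, three translates of $A_\theta$ involve at most three of the $\zeta_i$, with shifts that do not depend on $\theta$. Any three of the $\zeta_i$ are independent and uniform. So all the $A_\theta$ have the same 3-deck.

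Suppose a translation carries $A_\theta$ to $A_{\theta'}$. It preserves $I$, which is where the fibres have measure $\frac12$. Sections of $C_\theta$ over different quarters depend on different characters, so the translation preserves each quarter. The first three quarters force it to fix $y_1,y_2,y_3$, and the fourth then gives $\theta=\theta'$.

The function $z\mapsto|A_\theta\cap(A_{\theta'}-z)|$ is continuous with compact support. It follows that
$$\sup_z|A_\theta\cap(A_{\theta'}-z)|<|A_\theta|\qquad(\theta\ne\theta').\tag{11}$$

**Transfer to $\mathbb R$.** The functions $u^0_\theta=1_{A_\theta}$ form a compact family in $L^1(G)$. Choose $\epsilon_n>0$ with $\sum\epsilon_n<\eta/6$. Define inductively
$$u_\theta^{n+1}=u_\theta^n\circ\Psi_n,$$
where $\Psi_n$ satisfies (10) with $\epsilon_n$ for the compact family $(u^n_\theta)$, and has scale factor $\delta_n\le4^{-n-1}$. Then
$$\|u_\theta^{n+1}-u_\theta^n\|_1\le2\|u^n_\theta-\Pi u^n_\theta\|_1+\epsilon_n.$$
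The right side equals $|I|+\epsilon_0$ for $n=0$, and is at most $2\epsilon_{n-1}+\epsilon_n$ for $n\ge1$.

So $u_\theta^n$ converges in $L^1$ to an indicator function fixed by $\Pi$. Write this limit as $1_{E_\theta}(x)$. We have $|E_\theta|=|A_\theta|>0$ and
$$|E_\theta\triangle E|\le\tfrac32|I|+3\sum\epsilon_n<\eta.$$

By (9), each step preserves equality of the 3-decks. Taking two of the three sets and shifts equal in (9) shows that no step increases the supremum in (11). Both facts pass to the $L^1$ limit. This proves assertions 1–3.

**Decay.** Let $T_n(S)$ be the integral of $u^n_\theta$ over $\{|x|>S\}$, and let $\psi_{\mathbb R}$ be the dither of Lemma 9. The real coordinate of $\Psi_n(x,\omega)$ is $x$ plus a function of $\omega$ distributed as $\delta_n\psi_{\mathbb R}$. Since $\Psi_n$ preserves measure,
$$T_{n+1}(S+r)\le T_n(S)+2S\,\mathbb P(\delta_n|\psi_{\mathbb R}|>r).$$
For large $R$ we have $T_0(R/2)=0$. Starting from $S=R/2$ and taking $r=2^{-n-2}R$ at step $n$ gives
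$$|E_\theta\setminus[-R,R]|\le2R\sum_{n\ge0}\mathbb P(|\psi_{\mathbb R}|>2^nR)\le\frac{16}{3R}\,e^{-\beta(R)}.$$
This proves assertion 4 and completes the proof of Theorem 1. ∎

## References

[AB] A. Agulnick and T. Busick-Warner, *Higher-order autocorrelations on finite abelian groups*, arXiv:2604.13310.

[CO] W. R. Casper and B. Orozco, *Reconstructing rational functions on finite abelian groups with higher autocorrelations*, arXiv:2503.21022.

[JK] P. Jaming and M. N. Kolountzakis, *Reconstruction of functions from their triple correlations*, New York J. Math. 9 (2003), 149–164.

[KK] T. Keleti and M. N. Kolountzakis, *On the determination of sets by their triple correlation in finite cyclic groups*, arXiv:math/0603415.

[MR] W. D. Maurer and J. L. Rhodes, *A property of finite simple non-abelian groups*, Proc. Amer. Math. Soc. 16 (1965), 552–554.

[NO] F. Nazarov and A. Olevskii, *A function with support of finite measure and "small" spectrum*, arXiv:1701.09114.

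[P] L. Pebody, *Reconstructing odd necklaces*, Combin. Probab. Comput. 16 (2007).

[RT] D. Rautenbach and E. Triesch, *A note on the reconstruction of sets of finite measure*, manuscript (2002), as cited in [JK].

[W] H. Whitney, *On bounded functions with bounded $n$th differences*, Proc. Amer. Math. Soc. 10 (1959), 480–481.
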